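\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{para}[thm]{}
\newtheorem{defns}[thm]{Definitions}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remarks}

\newcommand{\acl}{\mathrm{acl}}
\newcommand{\dcl}{\mathrm{dcl}}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\gal}{\mathrm{Gal}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\cores}{\mathrm{cor}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cals}{\mathcal{S}}
\newcommand{\si}{\sigma}

\begin{document}

\title{Geometric representation in PAC fields without boundedness}
\author{Claude}
\date{Autonomous unpublished manuscript}
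\maketitle

\begin{abstract}
Let $A$ be a definably closed subfield of a PAC field $F$, containing an
elementary substructure. If one cohomology group $H^1(F(\zeta_p),M)$, with
$M$ a finite module killed by $p$, is finite and non-zero, then the Sylow
$p$-subgroups of $\aut(\acl(A)/A)$ are abelian, and they are central in
characteristic $0$. This extends a theorem of Beyarslan and Chatzidakis on
bounded fields. We also determine exactly which finite groups are
geometrically represented in an arbitrary bounded PAC field, and in a perfect
Frobenius field containing the roots of unity.
\end{abstract}

\section*{Introduction}

\noindent
We are concerned with the gap between definable and algebraic closure in PAC
fields. Let $A=\dcl(A)$ be a subfield of a field $F$, containing an
elementary substructure of $F$. The gap is measured by the profinite group
$G=\aut(\acl(A)/A)$, whose finite quotients are said to be geometrically
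represented in $\Th(F)$. Which groups arise in this way?

Beyarslan and Hrushovski \cite{BH} discovered that for pseudo-finite fields
the answer involves the roots of unity of $F$. The strongest earlier result
known to us is Theorem 1.8 of Beyarslan and Chatzidakis \cite{BC}: if $F$ is
a bounded PAC field and every prime dividing $\#G$ divides the order of the
absolute Galois group $G(F)$, then $G$ is abelian, and each prime $p$
dividing $\#G$ satisfies $p\neq\mathrm{char}(F)$ and
$\mu_{p^\infty}\subset F$.

We drop the hypothesis on the primes, and replace boundedness by the
finiteness of a single cohomology group. Call a prime $p$ {\em narrow} for
$F$ if $H^1(F(\zeta_p),M)$ is finite and non-zero for some finite Galois
module $M$ killed by $p$. Call it {\em strongly narrow} if $H^1(L,\FF_p)$ is
finite and non-zero for some finite Galois extension $L$ of $F$ containing
$\zeta_p$. For a bounded PAC field, both conditions just say that $p$ divides
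$\#G(F)$. Write $O_\ell(G)$ for the largest closed normal pro-$\ell$ subgroup
of $G$, with $O_0(G)=1$. We prove the following.

\medskip\noindent
{\bf Theorem \ref{main}}. {\em Let $F$ be a PAC field of characteristic
$\ell\geq0$, let $A$ and $G$ be as above, and let $p$ be a narrow prime
dividing $\#G$. Then $p\neq\ell$, the Sylow $p$-subgroups of $G$ are abelian,
and their image in $G/O_\ell(G)$ is central. If $p$ is strongly narrow, then
$\mu_{p^\infty}\subset F$.}

\medskip\noindent
{\bf Theorem \ref{class}}. {\em Let $F$ be a PAC field of characteristic
$\ell\geq0$. Suppose that all primes dividing $\#G(F)$ are strongly narrow
(for instance, that $F$ is bounded), or that $F$ is a perfect Frobenius field
containing all roots of unity. A finite group $Q$ is geometrically
represented in $\Th(F)$ if and only if
\begin{itemize}
\item[\rm(i)] each narrow prime $p$ dividing $\#Q$ satisfies $p\neq\ell$ and
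$\mu_{p^\infty}\subset F$, and
\item[\rm(ii)] $Q/O_\ell(Q)\simeq C\times D$, where $C$ is abelian, $\#C$ is
a product of narrow primes, and no narrow prime divides $\#D$.
\end{itemize}}

For perfect Frobenius fields containing $\zeta_p$, narrowness is the best
possible hypothesis: when it fails, all finite $p$-groups are represented
(Corollary \ref{dich}). Examples \ref{exwild} and \ref{exroots} show that
neither $O_\ell(G)$ nor the word ``strongly'' can be omitted from Theorem
\ref{main}. Example \ref{exunb} is an unbounded PAC field in which
$\dcl=\acl$ over elementary substructures.

The proof in \cite{BC} uses boundedness to write $G(A)$ as a direct product,
and then applies a theorem of Koenigsmann \cite{K} to get a Henselian
valuation. This decomposition is not available here. We obtain a valuation
from a result on characters which are almost constant on lines (Proposition
\ref{lines}). The use of the Steinberg relation to find valuations goes back
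to the theory of rigid elements, see \cite{AEJ} and \cite{EK}.

\section{The results}

\begin{notation}
For a field $K$, we write $K^s$ for its separable closure and $G(K)$ for
$\gal(K^s/K)$. The characteristic is always called $\ell$, and may be $0$.
For a prime $p\neq\ell$, $\zeta_p$ is a primitive $p$-th root of unity and
$\mu_{p^\infty}$ is the group of roots of unity of $p$-power order. We put
$\zeta_p=1$ if $p=\ell$. The order $\#G$ of a profinite group is a
supernatural number, and a {\em $p$-element} is an element of a pro-$p$
subgroup.

A {\em $p$-module over $K$} is a finite continuous $G(K)$-module $M$ killed
by $p$. We also view it as a finite \'etale group scheme, and write $c_{K'}$
for the image of $c\in H^1(K,M)$ over an extension $K'$ of $K$.

A valuation $w$ on $K$ has ring $O_w$, maximal ideal $\mm_w$ and residue
field $Kw$. Two valuations are {\em comparable} if one of their rings
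contains the other. ``Almost all'' means all but finitely many.
\end{notation}

\begin{defns}
Let $F$ be a field and $p$ a prime.
\begin{enumerate}
\item (\cite{BH}) A finite group $Q$ is {\em (geometrically) represented} in
$\Th(F)$ if there are $F_0\prec F_1\equiv F$ and
$F_0\subseteq A\subseteq B\subseteq\acl(A)$ in $F_1$ with
$Q\simeq\aut(B/A)$. Here $\aut(B/A)$ is the group of permutations of $B$
which fix $A$ pointwise and are elementary in $F_1$.
\item $F$ is {\em PAC} if all absolutely irreducible varieties over $F$ have
$F$-points. It is {\em bounded} if $G(F)$ has finitely many open subgroups of
each index. It is a {\em Frobenius field} if it is PAC and $G(F)$ has the
embedding property: given epimorphisms $G(F)\to H$ and $H'\to H$, with $H'$
isomorphic to a finite quotient of $G(F)$, the first lifts to an epimorphism
$G(F)\to H'$.
\item $p$ is {\em narrow} for $F$ if $1<\#H^1(F(\zeta_p),M)<\infty$ for some
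$p$-module $M$ over $F(\zeta_p)$. It is {\em strongly narrow} if
$1<\#H^1(L,\FF_p)<\infty$ for some finite Galois extension $L\ni\zeta_p$ of
$F$. It is {\em wide} if $H^1(F,M)$ is zero or infinite for every $p$-module
$M$ over $F$.
\end{enumerate}
\end{defns}

\begin{rem}\label{folk}
(1) If $A=\dcl(A)\subseteq F$, then $B=\acl(A)$ is the relative algebraic
closure of $A$ in $F$, it is Galois over $A$, and $\aut(B/A)=\gal(B/A)$. The
represented groups are the finite quotients of these groups, as $F$ ranges
over the models of the theory and $A$ contains an elementary substructure
(\cite{BC}, 1.3).

(2) Let $L/K$ be a finite Galois extension with group $\Delta$, and $M$ a
finite $\Delta$-module. Cocycles $G(K)\to M$ correspond to lifts of
$G(K)\to\Delta$ to $M\rtimes\Delta$. Galois extensions of bounded degree,
with their Galois actions, are uniformly interpretable in $K$. So the
existence of $n$ distinct lifts is a first-order property of the parameters
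describing $L$ and the action of $\Delta$. Hence the notions in (3) above
depend only on $\Th(F)$. Also, if $K$ is $\aleph_1$-saturated and $H^1(K,M)$
is infinite, then it is uncountable.

(3) Let $F_0\prec F$ and $F_0\subseteq A\subseteq B$ be as in (1). Let $k$ be
a finite separable extension of $F_0$, and $M$ a $p$-module over $k$ with
$H^1(k,M)$ finite. Then $Bk/k$ is regular and $\gal(Bk/Ak)=\gal(B/A)$. The
maps $G(Fk)\to G(Bk)\to G(k)$ are onto, so the maps
$$H^1(k,M)\to H^1(Bk,M)\to H^1(Fk,M)$$
are injective. By (2) the outer groups have the same size, so both maps are
bijective.
\end{rem}

\begin{para}{\bf Standard facts on PAC fields and valuations.}

\smallskip\noindent
{\bf Fact 1} (\cite{FJ}, 11.2.5 and 11.6.2). {\em Algebraic extensions of a
PAC field $k$ are PAC, and $G(k)$ is projective.}

Thus $H^2(k,M)=0$ for all finite modules $M$. Applying this to the kernel of
the trace map $\mathrm{Ind}_{G(L)}^{G(k)}M\to M$, we see that the
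corestriction $H^1(L,M)\to H^1(k,M)$ is onto for every finite separable
extension $L/k$.

\smallskip\noindent
{\bf Fact 2} (\cite{FJ}, Lemma 20.2.2). {\em Let $k\prec F$ be PAC fields,
with $k$ countable and $F$ $\aleph_1$-saturated. Let $B$ be a countable
regular extension of $k$ with the same degree of imperfection. If there is an
epimorphism $G(F)\to G(B)$ commuting with the restrictions to $G(k)$, then
$B$ has a $k$-embedding into $F$ such that $F/B$ is regular.}

\smallskip\noindent
{\bf Fact 3}. {\em Let $F$ be a PAC field, regular over a subfield $B$. An
automorphism $g$ of the field $B$ is elementary in $F$ if {\rm(a)} $g$ has an
extension to $B^s$ which commutes with $G(B)$, or if {\rm(b)} $F$ is a
perfect Frobenius field.}

Case (a) follows from \cite{FJ}, Theorem 20.3.3, as in \cite{BC}, 1.4. For
(b), see the description of types in \cite{CR}, \S2, which rests on
\cite{FJ}, Theorem 30.6.3. Being a Frobenius field is an elementary property.

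\smallskip\noindent
{\bf Fact 4} (\cite{EP}, \S3.2). {\em Distinct extensions of a valuation to
an algebraic extension are incomparable. If $w_1,\ldots,w_r$ are pairwise
incomparable valuations on $K$, then $\bigcap_iO_{w_i}\to\prod_iKw_i$ is
onto.}

\smallskip\noindent
{\bf Fact 5} (\cite{EP}, \S\S5.2, 5.3). {\em Let $B/A$ be Galois, and $w$ a
valuation on $B$ which is trivial on the prime field. Let $I$ be the inertia
group, consisting of the elements of $\gal(B/A)$ which preserve $w$ and act
trivially on $Bw$. The fixed field of $I$ has the same value group as $A$,
and $Bw$ is purely inseparable over its residue field. For $\si\in I$ and
$y\in B^\times$, the residue $\langle\si,y\rangle$ of $\si(y)/y$ is
multiplicative in each variable and depends only on $\si$ and $w(y)$. The
ramification group $\{\si\in I\mid\langle\si,\cdot\rangle=1\}$ is pro-$\ell$,
and is trivial if $\ell=0$.}
\end{para}

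\begin{rem}\label{compare}
A strongly narrow prime is narrow, by Shapiro's lemma. A prime not dividing
$\#G(F)$ is wide and is not narrow. If $\zeta_p\in F$, then $p$ is wide
exactly when it is not narrow.

If $F$ is a bounded PAC field and $p$ divides $\#G(F)$, then $p$ is strongly
narrow. Indeed, $H^1(L_1,\FF_p)\neq0$ for some finite separable $L_1/F$. Take
a finite Galois extension $L$ of $F$ containing $L_1(\zeta_p)$. Then
$H^1(L,\FF_p)$ is finite by boundedness, and non-zero since the corestriction
to $L_1$ is onto.
\end{rem}

Bogomolov and Tschinkel showed that a multiplicative character which is a
flag function comes from a valuation (\cite{BT}, \S6.3). Such a character has
at most one exceptional point on each line. We need to allow $n$ exceptional
points. The definition of the ring below, and the device of multiplying by
auxiliary subspaces, are modelled on Johnson's fundamental rings and
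mutations \cite{J}. The criterion in Step 5 is also used in his work.

\begin{prop}\label{lines}
Let $k\subseteq A$ be infinite fields, $n\geq1$, and let
$\rho:A^\times\to\FF_p$ be a homomorphism vanishing on $k^\times$. Assume
that for each $x\in A\setminus k$, the function $\beta\mapsto\rho(x-\beta)$
on $k$ is constant outside a set of at most $n$ points. Then there is a
$k$-subalgebra $R$ of $A$ such that $\rho(R^\times)=0$, and such that every
ring between $R$ and $A$ is a B\'ezout domain with fraction field $A$ and at
most $n$ maximal ideals.
\end{prop}

\begin{proof}
Let $\cals$ be the set of non-zero finite-dimensional $k$-subspaces of $A$.
The product $UZ$ of two subspaces is the span of the products of their
elements, and $U^0=k$. The {\em multiples} of $U$ are the spaces $UZ$ with
$Z\in\cals$.

\smallskip\noindent
{\em Step 1: generic values.} Call a function $\varphi:A\to\FF_p$ {\em good}
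if for all $x,y\in A$ the function $\lambda\mapsto\varphi(x+\lambda y)$ on
$k$ is constant outside at most $n$ points. Denote this constant by
$E_y\varphi(x)$. If we put $\rho(0)=0$, then $\rho$ is good.

If $\varphi$ is good, then so is $E_y\varphi$, and
$E_yE_z\varphi=E_zE_y\varphi$. To see this, fix $x,y,z$, and a value $e$
which $E_z\varphi(x+\lambda y)$ takes for infinitely many $\lambda$. Suppose
that $E_y\varphi(x+\mu_iz)\neq e$ for distinct $\mu_0,\ldots,\mu_n$. For
almost all $\lambda$ we then have $\varphi(x+\lambda y+\mu_iz)\neq e$ for all
$i$, and so $E_z\varphi(x+\lambda y)\neq e$. This is a contradiction. So
$E_y\varphi(x+\mu z)=e$ with at most $n$ exceptions, and both assertions
follow.

If $y_1,\ldots,y_r$ span $U$, put $\rho_0(U)=(E_{y_1}\cdots E_{y_r}\rho)(0)$.
As the operators commute, $E_{y_1}\cdots E_{y_r}\rho$ is invariant under
translation by $U$, hence is fixed by $E_z$ for all $z\in U$. Concatenating
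two spanning families now shows that $\rho_0(U)$ depends only on $U$. We will
use the following property.
\begin{itemize}
\item[$(*)$] If $f_1,\ldots,f_m:P\to A$ are non-zero linear maps on a
finite-dimensional $k$-space, there is $u\in P$ such that $f_i(u)\neq0$ and
$\rho(f_i(u))=\rho_0(f_i(P))$ for all $i$.
\end{itemize}
Indeed, fix a basis of $P$ and choose the coordinates of $u$ one after the
other. By the definition of $\rho_0$, only finitely many values have to be
avoided at each stage. From $(*)$ we get $\rho_0(xU)=\rho(x)+\rho_0(U)$ for
$x\in A^\times$ and $U\in\cals$.

\smallskip\noindent
{\em Step 2: if $U_0,\ldots,U_n,U\in\cals$ satisfy $U_i+U_j=U$ for all
$i\neq j$, and $Z$ is a multiple of $U^{n-1}$, then
$\rho_0(ZU_i)=\rho_0(ZU)$ for some $i$.}

Put $Y=ZU$ and $Y_i=ZU_i$. For each $i$,
$$U^n=\prod_{j\neq i}(U_i+U_j)\subseteq U^{n-1}U_i+\prod_{j\neq i}U_j,$$
and therefore $Y=Y_i+\bigcap_{j\neq i}Y_j$. So $Y\to\bigoplus_iY/Y_i$ is
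onto. Choose distinct $\beta_0,\ldots,\beta_{2n+1}\in k$, and let
$$P=\{(x,y)\in Y\times Y\mid x+\beta_jy\in Y_j\text{ for }0\leq j\leq n\},
\qquad f_i(x,y)=x+\beta_iy.$$
Then $f_i(P)=Y_i$ for $i\leq n$, and $f_i(P)=Y$ for $i>n$. Indeed, given $z$
in the claimed image, choose $y\in Y$ with $z+(\beta_j-\beta_i)y\in Y_j$ for
all $j\leq n$ different from $i$, and put $x=z-\beta_iy$. By $(*)$ there is
$(x,y)\in P$ such that $\rho(x+\beta_iy)$ equals $\rho_0(Y_i)$ for $i\leq n$,
and $\rho_0(Y)$ for $i>n$. Each of these two ranges has $n+1$ indices, so in
each of them the value $E_y\rho(x)$ occurs. This proves Step 2.

\smallskip\noindent
{\em Step 3: for each $U\in\cals$ there is $Z_U\in\cals$ such that
$\rho_0(ZU)-\rho_0(Z)$ has the same value $\rho_1(U)$ for all multiples $Z$
of $Z_U$.}

We use induction on $\dim U$. If $U=kx$, the value is always $\rho(x)$.
Otherwise choose distinct hyperplanes $H_1,\ldots,H_{2n+1}$ of $U$, and put
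$Z_U=U^{n-1}\prod_iZ_{H_i}$. If $Z$ is a multiple of $Z_U$, Step 2 shows that
$\rho_0(ZH_i)\neq\rho_0(ZU)$ for at most $n$ indices $i$. So
$\rho_0(ZU)-\rho_0(Z)$ is the value taken by a strict majority of the
$\rho_1(H_i)$, and does not depend on $Z$.

Any two members of $\cals$ have a common multiple. Hence $\rho_1$ is well
defined, and
$$\rho_1(kx)=\rho(x),\qquad \rho_1(UU')=\rho_1(U)+\rho_1(U').$$
Moreover, Step 2 gives:
\begin{itemize}
\item[$(**)$] If $U_0,\ldots,U_n\in\cals$ and $U_i+U_j=U$ for all $i\neq j$,
then $\rho_1(U_i)=\rho_1(U)$ for some $i$.
\end{itemize}

\noindent
{\em Step 4: the ring.} Let
$$R=\{x\in A\mid\rho_1(Y+xX)=\rho_1(Y)\text{ for all }X\subseteq Y
\text{ in }\cals\}.$$
Clearly $k\subseteq R$. For non-zero $x,y\in R$ and $X\subseteq Y$ we have
\begin{align*}
\rho_1(Y+(x+y)X)&=\rho_1(Y+(x+y)X+xX)=\rho_1(Y+xX+yX)=\rho_1(Y),\\
\rho_1(Y+xyX)&=\rho_1(Y+xyX+yX)=\rho_1(Y+yX)=\rho_1(Y).
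\end{align*}
So $R$ is a $k$-algebra. If $x\in R^\times$, then
$\rho(x)=\rho_1(kx)=\rho_1(k+kx)=\rho_1(k)=0$.

Let $x\in A\setminus k$. We claim that $(x-\beta)^{-1}\in R$ for all but at
most $n$ elements $\beta\in k$. Otherwise there are distinct
$\beta_0,\ldots,\beta_n$, and $X_i\subseteq Y_i$ in $\cals$, such that
$Y_i'=Y_i+(x-\beta_i)^{-1}X_i$ satisfies $\rho_1(Y_i')\neq\rho_1(Y_i)$. Put
$$T=k+kx,\qquad U=T\prod_jY_j',\qquad U_i=TY_i\prod_{j\neq i}Y_j'\subseteq U.$$
Since $(x-\beta_i)Y_i'\subseteq TY_i$, the space $U_i$ contains
$(x-\beta_i)\prod_jY'_j$. Any two of the $x-\beta_i$ span $T$, so $U_i+U_j=U$
for $i\neq j$. But $\rho_1(U)-\rho_1(U_i)=\rho_1(Y_i')-\rho_1(Y_i)\neq0$ for
all $i$, which contradicts $(**)$.

\smallskip\noindent
{\em Step 5.} Let $R\subseteq R'\subseteq A$ be a ring. By the claim, its
fraction field is $A$. If $y,z\in R'$ are non-zero and $y/z\notin k$, the
claim gives $\beta\in k$ such that $y-\beta z$ divides $z$ in $R'$. Then
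$y-\beta z$ generates $yR'+zR'$, so $R'$ is B\'ezout. If $R'$ had $n+1$
maximal ideals, some $x\in R'$ would be congruent modulo these ideals to
$n+1$ distinct elements of $k$, against the claim.
\end{proof}

\begin{para}\label{setting}{\bf The setting.}
Up to and including Theorem \ref{val}, $k$ is a PAC field containing
$\zeta_p$, $B$ is a regular extension of $k$, and $k\subseteq A\subseteq B$
with $B/A$ Galois of group $G$. We fix a $p$-module $M$ over $k$, and assume:
\begin{center}
{\em $V=H^1(k,M)$ is finite and non-zero, and $V\to H^1(B,M)$ is bijective.}
\end{center}
In particular $G$ acts trivially on $H^1(B,M)$. These hypotheses persist when
$A$ is enlarged inside $B$.
\end{para}

\begin{lem}\label{cup}
If $\chi:G\to\FF_p$ is a non-zero continuous homomorphism and $0\neq c\in V$,
then $\chi\cup c_A\neq0$ in $H^2(A,M)$.
\end{lem}

\begin{proof}
Let $z$ be a cocycle representing $c_A$. If the cup product vanishes, there
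is a continuous map $h:G(A)\to M$ with
$$h(gg')=h(g)+gh(g')+\chi(g)\,gz(g').$$
Its restriction to $G(B)$ is a cocycle; let $[h]\in H^1(B,M)$ be its class.
Take $\tau\in G(A)$ with $\chi(\tau)=1$. For $\nu\in G(B)$ and
$\nu'=\tau^{-1}\nu\tau$, the equality $h(\nu\tau)=h(\tau\nu')$ reads
$$h(\nu)+\nu h(\tau)-h(\tau)=\tau h(\nu')+\tau z(\nu').$$
So $[h]=\tau[h]+\tau c_B$. As $\tau$ acts trivially on $H^1(B,M)$, we get
$c_B=0$, a contradiction.
\end{proof}

\begin{para}\label{symbols}{\bf Describing the classes in $V$.}
Up to and including Theorem \ref{val}, assume also that $p\neq\ell$. For
$K\supseteq k$ and $x\in K^\times$, let $(x)\in H^1(K,\FF_p)$ be the Kummer
class, defined using $\zeta_p$. We use the Steinberg relation
$(x)\cup(1-x)=0$ and the projection formula for corestrictions.

Fix a finite Galois extension $L/k$ such that $G(L)$ acts trivially on $M$.
For $y\in(K\otimes_kL)^\times$ and $m\in M$, put
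$$[y,m]=\cores_{K\otimes L/K}\bigl((y)\cup m\bigr)\in H^1(K,M),$$
where we sum over the factors if $K\otimes_kL$ is not a field. This is a
homomorphism in $y$, and commutes with extension of $K$. By Fact 1, the
classes $[\gamma,m]$ with $\gamma\in L^\times$ generate $V$.

A class $c\in V$ defines a torsor under $M$. As $k$ is infinite, this torsor
is the spectrum of $k[X]/(q_c)$ for some monic separable $q_c\in k[X]$. Thus
$c_K=0$ if and only if $q_c$ has a root in $K$. For a valuation $w$ on $B$
which is trivial on $k$, put
$$V_w=\{c\in V\mid c_{Bw}=0\}.$$
By Hensel's lemma, $V_w$ is also the group of classes which vanish over the
Henselization of $(B,w)$.
\end{para}

\begin{lem}\label{four}
Assume that $H^1(A,M)$ has finite order $n$. Let $s:H^2(A,M)\to\FF_p$ be
linear and let $c\in V$. Then $\rho(x)=s((x)\cup c_A)$ satisfies the
hypotheses of Proposition \ref{lines}.
\end{lem}

\begin{proof}
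Since $H^2(k,M)=0$, $\rho$ vanishes on $k^\times$. Fix $x\in A\setminus k$;
it is transcendental over $k$. Define the {\em colour} of $\beta\in k$ to be
the linear form $u\mapsto s((x-\beta)\cup u)$ on $H^1(A,M)$. There are at
most $n$ colours, so at most $n$ elements of $k$ have a colour which occurs
only once. It therefore suffices to prove the following: if
$\beta_1,\ldots,\beta_4$ are distinct, $\beta_1$ has the colour of $\beta_3$,
and $\beta_2$ has the colour of $\beta_4$, then
$\rho(x-\beta_1)=\rho(x-\beta_2)$.

Put $f_1(X)=(X-\beta_1)/(X-\beta_2)$ and $f_3(X)=(X-\beta_3)/(X-\beta_4)$.
Then
\begin{equation}\label{col}
s((f_1(x))\cup u)=s((f_3(x))\cup u)\quad\text{for all }u\in H^1(A,M).
\end{equation}
Let $\gamma\in L^\times$ and $m\in M$. The curve over $L$ given by
$$Z_1^p=f_1(X),\qquad Z_2^p=f_3(X),\qquad
\gamma Z_3^p=\frac{X-\beta_3}{X-\beta_1},\qquad X\neq\beta_1,\ldots,\beta_4,$$
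is absolutely irreducible, because the divisors of the three right-hand sides
are independent modulo $p$. As $L$ is PAC, the curve has an $L$-point. Let
$\alpha$ be its $X$-coordinate. For $i=1,3$, put
$$y_i=\frac{x-\alpha}{\beta_i-\alpha}
=\frac{1-f_i(x)/f_i(\alpha)}{1-f_i(x)}\in AL.$$
Since $f_i(\alpha)$ is a $p$-th power, the Steinberg relation gives
$(f_i(x))\cup(y_i)=0$ over $AL$. Hence $(f_i(x))\cup[y_i,m]=0$ over $A$. Also
$y_1/y_3\in\gamma L^{\times p}$, so $[\gamma,m]_A=[y_1,m]-[y_3,m]$. Using
(\ref{col}), we obtain
$$s((f_1(x))\cup[\gamma,m]_A)
=s((f_1(x))\cup[y_1,m])-s((f_3(x))\cup[y_3,m])=0.$$
The classes $[\gamma,m]$ generate $V$, so $\rho(f_1(x))=0$, as required.
\end{proof}

\begin{lem}\label{cyclic}
Let $\si\neq1$ be a $p$-element of $G$, and $0\neq c\in V$. There is a
valuation $w$ on $B$, trivial on $k$, such that $c\notin V_w$ and $\si$ lies
in the inertia group of $w$.
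\end{lem}

\begin{proof}
We may assume that $\si$ generates $G$ topologically. Then $H^1(A,M)$ is
finite, by inflation and restriction. Let $A(a^{1/p})$ be the subextension of
$B/A$ of degree $p$. By Lemma \ref{cup} there is a linear form $s$ with
$s((a)\cup c_A)\neq0$. Define $\rho$ as in Lemma \ref{four}, so that
$\rho(a)\neq0$. By Proposition \ref{lines} and Zorn's lemma, there is a
B\'ezout $k$-algebra $R$ with fraction field $A$ and finitely many maximal
ideals $\mm_1,\ldots,\mm_r$, which is maximal among the subrings of $A$ on
whose units $\rho$ vanishes. Each $R_{\mm_i}$ is the ring of a valuation
$v_i$, with residue field $R/\mm_i$.

We first show that $q=q_c$ has no root in any $Av_i$. For $y\in A$, the
element $q(y)$ is non-zero, because $c_A\neq0$. It is a norm from
$A[X]/(q)$, and $c$ vanishes over each factor of this algebra. By the
projection formula,
\begin{equation}\label{norm}
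\rho(q(y))=0\quad\text{for all }y\in A.
\end{equation}
Let $y\in R$, and let $t$ divide $q(y)$ in $R$. Then $q(y+\lambda t)/t\in R$
for all $\lambda\in k$. For almost all $\lambda$, this element lies outside
$\mm_i$. This is clear if $t\notin\mm_i$. If $t\in\mm_i$, then
$q(y)\in\mm_i$, so $q'(y)\notin\mm_i$ by separability, and we use
$$q(y+\lambda t)/t\equiv q(y)/t+\lambda q'(y)\pmod{\mm_i}.$$
So $q(y+\lambda t)/t\in R^\times$ for some $\lambda$, and (\ref{norm}) gives
$\rho(t)=0$. In a B\'ezout domain, a divisor of a power of $q(y)$ is a
product of divisors of $q(y)$. Hence $\rho$ vanishes on the units of
$R[1/q(y)]$. By maximality $q(y)\in R^\times$, which proves the assertion.

Next, $v_i(a)\notin p\,v_i(A^\times)$ for some $i$. Otherwise choose $y_i$
with $v_i(a)=pv_i(y_i)$ for each $i$. Multiplying $y_i$ by an element of
$R\setminus\mm_i$, we may assume that $y_i^p\in aR$. A generator $y$ of
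$\sum_iy_iR$ then satisfies $pv_i(y)=v_i(a)$ for all $i$. Thus
$a\in y^pR^\times$, which contradicts $\rho(a)\neq0$.

Extend such a $v_i$ to a valuation $w$ on $B$. By Fact 5, the inertia group
does not fix $a^{1/p}$. As $G$ is procyclic and pro-$p$, the inertia group is
all of $G$. So $Bw$ is purely inseparable over $Av_i$, and contains no root
of $q$.
\end{proof}

\begin{lem}\label{approx}
Let $w_0,\ldots,w_r$ be valuations on $B$, trivial on $k$, with $w_0$
incomparable with each of the others. Then
$V=V_{w_0}+\bigcap_{i\geq1}V_{w_i}$.
\end{lem}

\begin{proof}
If $O_{w'}\subseteq O_w$, then $V_w\subseteq V_{w'}$. Keeping only the
coarsest of $w_1,\ldots,w_r$, we may therefore assume that the $w_i$ are
pairwise incomparable. So are their finitely many extensions to $BL$.

Let $\gamma\in L^\times$ and $m\in M$. By Fact 4, some $y\in BL$ has residue
$\gamma$ at all extensions of $w_0$, and residue $1$ at all extensions of
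$w_1,\ldots,w_r$. Write $[y,m]=c_B$ with $c\in V$, and let $B_i$ be the
Henselization of $(B,w_i)$. By Hensel's lemma, $y/\gamma$ is a $p$-th power
in $B_0\otimes_kL$, and $y$ is a $p$-th power in $B_i\otimes_kL$ for
$i\geq1$. Hence $[\gamma,m]-c\in V_{w_0}$ and
$c\in\bigcap_{i\geq1}V_{w_i}$.
\end{proof}

\begin{thm}\label{val}
In the setting \ref{setting}, with $p\neq\ell$, there is a $G$-invariant
valuation on $B$, trivial on $k$, whose inertia group contains all
$p$-elements of $G$.
\end{thm}

\begin{proof}
Call a valuation $w$ on $B$ {\em visible} if it is trivial on $k$ and
$V_w\neq V$. The trivial valuation is visible. The intersection $O$ of a
chain of visible valuation rings is a valuation ring, whose maximal ideal
$\mm$ is the union of their maximal ideals. It is visible: otherwise there
are $y_c\in O$ with $q_c(y_c)\in\mm$ for each of the finitely many $c\in V$,
and these conditions already hold in some member of the chain. By Zorn's
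lemma, there is a visible $w$ with $O_w$ minimal.

Let $g\in G$. The residue fields of $w$ and $w\circ g$ are $k$-isomorphic, so
$V_w=V_{w\circ g}\neq V$. By Lemma \ref{approx} these two valuations are
comparable, and by Fact 4 they are equal.

Let $\si\neq1$ be a $p$-element. For each non-zero $c\in V$, let $w_c$ be
given by Lemma \ref{cyclic}. These valuations are visible, and
$\bigcap_cV_{w_c}=0$. By Lemma \ref{approx}, some $w_c$ is comparable with
$w$, and by minimality $O_w\subseteq O_{w_c}$. For $y\in O_w$ we get
$\si(y)-y\in\mm_{w_c}\subseteq\mm_w$. So $\si$ is in the inertia group of
$w$.
\end{proof}

\begin{thm}\label{main}
Let $F$ be a PAC field of characteristic $\ell\geq0$, let $A=\dcl(A)$ be a
subfield containing some $F_0\prec F$, and let $G=\aut(\acl(A)/A)$. Let $p$
be a narrow prime dividing $\#G$.
\begin{enumerate}
\item[\rm(1)] We have $p\neq\ell$, the Sylow $p$-subgroups of $G$ are
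abelian, and their image in $G/O_\ell(G)$ is central.
\item[\rm(2)] If $p$ is strongly narrow, then $\mu_{p^\infty}\subset F$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $B=\acl(A)$, and let $\si\neq1$ be a $p$-element of $G$.

(1) Put $k=F_0(\zeta_p)$. By Remarks \ref{folk}, the fields
$k\subseteq Ak\subseteq Bk$ satisfy \ref{setting} for some $M$, with Galois
group $G$. Lemma \ref{cup}, applied to the fixed field $A'$ of $\si$, gives
$H^2(A',M)\neq0$. A field of characteristic $p$ has cohomological
$p$-dimension at most $1$ (\cite{S}, II.2.2), so $p\neq\ell$.

Let $w$ be the valuation on $Bk$ given by Theorem \ref{val}, and let $\mu$ be
the group of roots of unity of $p$-power order in its residue field. As $G$
fixes $\zeta_p$, it acts on $\mu$ through a pro-$p$ quotient. The
$p$-elements of $G$ act trivially on the residue field, so $G$ acts trivially
on $\mu$. For $g\in G$ and $y\neq0$ we have $w(g^{-1}y)=w(y)$ and
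$\langle\si,y\rangle\in\mu$. Therefore
$$\langle g\si g^{-1},y\rangle=g\langle\si,g^{-1}y\rangle
=g\langle\si,y\rangle=\langle\si,y\rangle.$$
So $g\si g^{-1}\si^{-1}$ lies in the ramification group. That group is normal
in $G$, hence contained in $O_\ell(G)$. Thus $\si$ is central modulo
$O_\ell(G)$. A Sylow $p$-subgroup meets $O_\ell(G)$ trivially, and so is
abelian.

(2) The first half of the argument adapts one from \cite{BH}, \S3. Enlarging
$A$, we may assume that $\si$ generates $G$. By Remarks \ref{folk} there is a
finite Galois extension $L\ni\zeta_p$ of $F_0$ such that
$L\subseteq AL\subseteq BL$ satisfy \ref{setting} with $M=\FF_p$. Let $w$ be
the valuation on $BL$ given by Theorem \ref{val}. The group
$\Delta=\gal(L/F_0)$ acts on $BL=B\otimes_{F_0}L$ and commutes with $\si$.

By Kummer theory, $(BL)^\times=L^\times(BL)^{\times p}$. So for each
$j\geq1$, any $x\in(AL)^\times$ can be written as $\gamma y^{p^j}$ with
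$\gamma\in L^\times$ and $y\in BL$. By regularity, $y$ is unique up to a
factor in $L^\times$. Put $\theta_j(x)=\si(y)/y$. This is a $p^j$-th root of
unity, so it lies in $L$, and $\theta_j$ is a $\Delta$-equivariant
homomorphism. If $w(x)=0$, then $\theta_j(x)$ has residue $1$, and so equals
$1$. Thus $\theta_j(x)$ depends only on $w(x)$.

Choose $a\in AL$ with a $p$-th root in $BL\setminus AL$. Then
$\theta_j(a)^{p^{j-1}}=\theta_1(a)\neq1$, so $\theta_j(a)$ has order $p^j$.
Write $a=\sum_ie_ix_i$, where $(e_i)$ is a basis of $L/F_0$ and $x_i\in A$.
The matrix $(\delta e_i)_{\delta\in\Delta,i}$ is invertible, so the $x_i$ and
the $\delta a$ span the same $L$-space. As $w$ is trivial on $L$, we get
$\min_iw(x_i)=\min_\delta w(\delta a)$. For some $i$ and $\delta$, therefore,
$\theta_j(x_i)=\theta_j(\delta a)=\delta\theta_j(a)$. This root of unity has
order $p^j$. It is fixed by $\Delta$ because $x_i$ is, so it lies in $F_0$.
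\end{proof}

By Remarks \ref{compare}, Theorem 1.8 of \cite{BC} is a special case: under
its hypotheses all primes dividing $\#G$ are strongly narrow, so
$O_\ell(G)=1$ and all Sylow subgroups are central.

We turn to the converse. Abelian groups were represented by means of power
series in \cite{BH} and in \cite{BC}, 2.1--2.3. For bounded $F$, groups of
order prime to $\#G(F)$ and to the characteristic were represented by means
of projective groups in \cite{BC}, Comment 2. We combine these two ideas,
allowing wild ramification and unbounded fields.

\begin{lem}\label{embed}
Let $k$ be a countable PAC field, and $B$ a countable regular extension with
the same degree of imperfection. Assume that $N=G(Bk^s)$ is pronilpotent, and
that $H^1(k,M)$ is infinite for every finite simple $G(k)$-module $M$ which
is a $G(B)$-equivariant quotient of $N$. Then some elementary extension of
$k$ is a regular extension of $B$.
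\end{lem}

\begin{proof}
Let $F^*\succ k$ be $\aleph_1$-saturated. Choose a finite or infinite chain
$N=N_0\supset N_1\supset\cdots$ of closed normal subgroups of $G(B)$, with
trivial intersection, such that $M_j=N_j/N_{j+1}$ is a finite minimal normal
subgroup of $G(B)/N_{j+1}$. By nilpotency $M_j$ is central in $N/N_{j+1}$, so
it is a simple $G(k)$-module. We construct compatible epimorphisms
$\varphi_j:G(F^*)\to G(B)/N_j$, starting from the restriction map to $G(k)$.
Fact 2, applied to their limit, will finish the proof.

By projectivity, $\varphi_j$ lifts to a homomorphism into $G(B)/N_{j+1}$. If
the lift is onto, call it $\varphi_{j+1}$. If not, its image is a complement
to $M_j$, so that
$$G(B)/N_{j+1}\simeq M_j\rtimes G(B)/N_j,\qquad
N/N_{j+1}\simeq M_j\times N/N_j.$$
Then $M_j$ is an equivariant quotient of $N$, and $H^1(F^*,M_j)$ is
uncountable by Remarks \ref{folk}. As $H^1(G(B)/N_j,M_j)$ is countable, some
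cocycle $z:G(F^*)\to M_j$ is non-zero on $\ker\varphi_j$. By simplicity
$z(\ker\varphi_j)=M_j$, so $\varphi_{j+1}=(z,\varphi_j)$ is onto.
\end{proof}

\begin{lem}\label{frattini}
Let $\Gamma$ be a projective profinite group, and $E'\to\Gamma\times H$ an
epimorphism of profinite groups. There is a closed subgroup $E\leq E'$
mapping onto $\Gamma\times H$, with kernel $J$ contained in the Frattini
subgroup of $E$. The group $J$ is pronilpotent, and every prime dividing
$\#J$ divides $\#H$.
\end{lem}

\begin{proof}
Take $E$ minimal among the closed subgroups mapping onto $\Gamma\times H$.
Then $J$ lies in the Frattini subgroup, which is pronilpotent. If
$p\nmid\#H$, then $\Gamma\times H$ has cohomological $p$-dimension at most
$1$. So its extension by the maximal pro-$p$ quotient of $J$ splits
(\cite{S}, I.3.4). By minimality, that quotient is trivial.
\end{proof}

\begin{prop}\label{real}
Let $F$ be a PAC field. Let $Q$ be a finite group with a normal
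$\ell$-subgroup $Q_0$ (trivial if $\ell=0$), such that $Q/Q_0=C\times D$. Put
$d=\#Q_0\cdot\#D$. Assume that:
\begin{itemize}
\item $C$ is abelian, and each prime $p$ dividing $\#C$ satisfies
$p\neq\ell$, $p\nmid d$ and $\mu_{p^\infty}\subset F$;
\item either no prime dividing $d$ divides $\#G(F)$, or $F$ is a perfect
Frobenius field and all primes dividing $d$ are wide.
\end{itemize}
Then $Q$ is represented in $\Th(F)$.
\end{prop}

\begin{proof}
Let $k\prec F$ be countable, and $\Gamma=G(k)$. In both cases, the primes
dividing $d$ are wide for $k$.

\smallskip\noindent
{\em Step 1: the residue field.} Let $D$ act by translation on indeterminates
$z=(z_\delta)_{\delta\in D}$. Apply Lemma \ref{frattini} to
$G(k(z)^D)\to\Gamma\times D$, and let $K$ be the fixed field of the kernel of
the resulting map $E\to D$. Then $K$ is regular over $k$, $D$ acts faithfully
on $K$, and $G(Kk^s)$ has order prime to $\#C$. Let $Q$ act on $K$ through
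$D$.

\smallskip\noindent
{\em Step 2: ramification.} Let $Y\neq0$ be a finite-dimensional $K$-space
with a semilinear action of $Q$. Then $Y^{Q_0}\neq0$, as $Q_0$ is an
$\ell$-group acting linearly. This subspace is a sum of eigenspaces of $C$,
with eigenvalues in $k$. Each eigenspace is stable under $D$, and by Galois
descent is spanned by vectors fixed by $D$. So there are $y\neq0$ in $Y$ and
a character $\chi:Q\to C\to k^\times$ such that $gy=\chi(g)y$ for all
$g\in Q$.

By induction, $K\otimes_kk[Q]$, with the diagonal action, has a basis
$x_1,\ldots,x_n$ such that
$$gx_i\in\chi_i(g)x_i+\sum_{j>i}Kx_j$$
for characters $\chi_i$ of this kind. The group $Q$ acts faithfully on the
rational function field $K(x_1,\ldots,x_n)$. Give this field the valuation
$w$ which is trivial on $K$ and takes $\QQ$-linearly independent real values
$w(x_1)<\cdots<w(x_n)$. Its residue field is $K$, and
$gx_i/x_i\in\chi_i(g)(1+\mm_w)$. So $Q$ preserves $w$, and acts on the
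Henselization $K_1$. Put $A_1=K_1^Q$.

Let $B_1$ be obtained from $K_1$ by adjoining the $m$-th roots of all $x_i$,
for all powers $m$ of $\#C$. By Hensel's lemma and the assumption on roots of
unity, each $gx_i/x_i$ is an $m$-th power in $K_1$. Hence $B_1/A_1$ is
Galois. Its group $H$ maps onto $Q$, and the primes dividing $\#H$ divide
$\#Q$. The extension $B_1/K_1$ is totally ramified, so $B_1$ has residue
field $K$, and is therefore regular over $k$.

For $p\mid\#C$, the Henselian field $B_1k^s$ has $p$-divisible value group,
and its residue field is algebraic over $Kk^s$. By Step 1 and Fact 5,
$G(B_1k^s)$ has order prime to $\#C$.

\smallskip\noindent
{\em Step 3: the fields $A$ and $B$.} Apply Lemma \ref{frattini} to
$G(A_1)\to\Gamma\times H$, and now let $E$ and $J$ be the resulting groups.
As $J\leq G(B_1k^s)$, all primes dividing $\#J$ divide $d$. By Zorn's lemma,
choose $E_1$ minimal among the closed normal subgroups of $E$ which lie in
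$\ker(E\to H)$ and map onto $\Gamma$. Let $A$ and $B$ be the fixed fields of
$E$ and $E_1$. Then $B/k$ is regular, $\gal(B/A)$ maps onto $Q$, and
$N=G(Bk^s)=E_1\cap J$ is pronilpotent.

Let $M$ be a finite simple $\Gamma$-module and $f:N\to M$ an
$E_1$-equivariant epimorphism. We claim that $H^1(\Gamma,M)\neq0$. Let $N'$
be the intersection of the finitely many $E$-conjugates of $\ker f$. The
action of $E_1$ on $M$ extends to $E$, through $\Gamma$, so the
$E$-conjugates of the $E_1$-module $M$ are isomorphic to $M$. Hence
$N/N'\simeq M^r$ for some $r\geq1$. By projectivity of $\Gamma$, the subgroup
$N/N'$ has a complement $S$ in $E_1/N'$. If $H^1(\Gamma,M)=0$, all
complements are conjugate under $N/N'$. Then $E/N'$ is generated by $N/N'$
and the normalizer of $S$. As $N/N'$ lies in the Frattini subgroup of $E/N'$,
the subgroup $S$ is normal. This contradicts the minimality of $E_1$, and
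proves the claim.

The prime which kills $M$ divides $d$, so it is wide, and $H^1(k,M)$ is
infinite. If $d$ is prime to $\#G(F)$, the claim shows that there is no such
$M$, so that $N=1$.

\smallskip\noindent
{\em Step 4: embedding.} By construction, $A$ is separably algebraic over a
finitely generated separable extension of $k$. So it has a finite separating
transcendence basis $T$ over $k$. If $\ell>0$, adjoin to $A$ and $B$ all
$\ell$-power roots of the elements of $T$. No Galois group changes, $B$
remains regular over $k$, and it now has the same degree of imperfection as
$k$. By Lemma \ref{embed}, some $F^*\succ k$ is a regular extension of $B$.

Each $g\in\gal(B/A)$ is elementary in $F^*$. In the Frobenius case this is
Fact 3(b). In the other case $B^s=B\otimes_kk^s$, and Fact 3(a) applies to
$g\otimes1$. So if $B'/A$ is a Galois subextension with group $Q$, then
$\aut(B'/A)\simeq Q$.
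\end{proof}

\begin{thm}\label{class}
Let $F$ be a PAC field of characteristic $\ell\geq0$. Suppose that all primes
dividing $\#G(F)$ are strongly narrow, or that $F$ is a perfect Frobenius
field containing all roots of unity. A finite group $Q$ is represented in
$\Th(F)$ if and only if
\begin{itemize}
\item[\rm(i)] each narrow prime $p$ dividing $\#Q$ satisfies $p\neq\ell$ and
$\mu_{p^\infty}\subset F$, and
\item[\rm(ii)] $Q/O_\ell(Q)\simeq C\times D$, where $C$ is abelian, $\#C$ is
a product of narrow primes, and no narrow prime divides $\#D$.
\end{itemize}
\end{thm}

\begin{proof}
Suppose that $Q$ is represented. Narrow primes divide $\#G(F)$, so under
either hypothesis Theorem \ref{main} gives (i). It also shows that the Sylow
subgroups of $Q/O_\ell(Q)$ at the narrow primes are central. Their product
$C$ is a central Hall subgroup. By the Schur--Zassenhaus theorem it has a
complement $D$, which gives (ii).

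Conversely, assume (i) and (ii), and put $Q_0=O_\ell(Q)$. Then no narrow
prime divides $d=\#Q_0\cdot\#D$. Under the first hypothesis, $d$ is therefore
prime to $\#G(F)$. Under the second, the primes dividing $d$ are wide, by
Remarks \ref{compare}. So Proposition \ref{real} applies.
\end{proof}

\begin{cor}\label{bdd}
Let $F$ be a bounded PAC field of characteristic $0$. The finite groups
represented in $\Th(F)$ are exactly the products $C\times D$, where $\#D$ is
prime to $\#G(F)$, $C$ is abelian, and each prime $p$ dividing $\#C$ divides
$\#G(F)$ and satisfies $\mu_{p^\infty}\subset F$.
\end{cor}

\begin{cor}\label{dich}
Let $F$ be a perfect Frobenius field containing $\zeta_p$. If $p$ is narrow,
then all $p$-groups represented in $\Th(F)$ are abelian. If not, then every
finite $p$-group is represented in $\Th(F)$.
\end{cor}

\begin{proof}
Use Theorem \ref{main} in the first case, and Proposition \ref{real} with
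$Q=D$ in the second.
\end{proof}

\section{Further comments and examples}

To build examples we use Theorem 23.1.1 of \cite{FJ}: given a Galois
extension $K'/K$ and an epimorphism from a projective group $\Gamma$ onto
$\gal(K'/K)$, there is a perfect PAC field $F\supseteq K$ with
$G(F)\simeq\Gamma$, such that the restriction to $K'$ is the given
epimorphism. Universal Frattini covers are projective (\cite{FJ}, 22.6.1).

\begin{para}\label{exunb}
{\bf An unbounded field in which the two closures agree over models.}
Let $\Gamma$ be the universal Frattini cover of $\hat\ZZ\times A_5^\NN$, and
let $F$ be a PAC field with $G(F)\simeq\Gamma$. Then $F$ is unbounded. A
finite solvable quotient of $\Gamma$ is cyclic modulo its Frattini subgroup,
hence cyclic. So the maximal prosolvable quotient of $\Gamma$ is $\hat\ZZ$,
and $H^1(F(\zeta_p),\FF_p)$ has order $p$ for all $p$. Thus every prime is
strongly narrow, and all represented groups are abelian.

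Now take for $K$ the fixed field of an element of $G(\QQ)$ which acts on each
$\mu_{p^\infty}$ by $\zeta\mapsto\zeta^{1+p}$, and take $K'=\QQ^s$. We obtain
such a field $F$ containing no $\mu_{p^\infty}$. By Theorem \ref{main},
$\acl(A)=\dcl(A)$ for every set $A$ containing an elementary substructure, in
every model of $\Th(F)$.
\end{para}

\begin{para}\label{exwild}
{\bf An example showing that $O_\ell$ is needed.}
Let $F$ be a PAC field containing all roots of unity, with
$G(F)\simeq\ZZ_2$. The only narrow prime is $2$. By Theorem \ref{class}, the
group $S_3$ is represented in $\Th(F)$ if and only if $F$ has characteristic
$3$. In that case a Sylow subgroup at a narrow prime need not be central, or
even normal.
\end{para}

\begin{para}\label{exroots}
{\bf An example showing that narrowness does not force roots of unity.}
Let $\Gamma_0=(\ZZ/3\ZZ)^\NN\times S_3$. Its finite quotients are the groups
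$(\ZZ/3\ZZ)^r\times T$ with $T$ a quotient of $S_3$. Epimorphisms between
such groups respect the two factors, since the first is the $3$-part of the
centre and the second is generated by the involutions. Both factors of
$\Gamma_0$ have the embedding property. Hence so does $\Gamma_0$, and so does
its universal Frattini cover $\Gamma$ (\cite{FJ}, 24.3.5). Taking
$K'/K=\QQ(\zeta_9)/\QQ(\zeta_3)$, we get a Frobenius field $F$ with
$G(F)\simeq\Gamma$, which contains $\zeta_3$ but no primitive ninth root of
unity $\zeta_9$.

Let $M$ be $\FF_3$, with $\Gamma$ acting through the sign character of $S_3$.
Every cocycle $\Gamma\to M$ vanishes on $\ker(\Gamma\to\Gamma_0)$, since
otherwise its zeroes would form a proper closed subgroup mapping onto
$\Gamma_0$. So $H^1(F,M)=H^1(\Gamma_0,M)\simeq\FF_3$, and $3$ is narrow. On
the other hand, $H^1(F,\FF_3)$ is infinite.

Let $k\prec F$ be countable, and let $B$ be the $t$-adic Henselization of
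$k(t^q\mid q\in\ZZ_{(3)})$. Then $G(Bk^s)\simeq\ZZ_3(1)$, whose only simple
quotient is $\mu_3\simeq\FF_3$. By Lemma \ref{embed}, some $F^*\succ k$ is
regular over $B$. The map $t^q\mapsto\zeta_3^{\,q}t^q$, where the exponent of
$\zeta_3$ is read modulo $3$, extends to a $k$-automorphism of $B$ of order
$3$. It is elementary by Fact 3(b). So $\ZZ/3\ZZ$ is represented in $\Th(F)$,
although $\mu_{3^\infty}\not\subset F$. By Theorem \ref{main}, the Sylow
$3$-subgroup of every represented group is nevertheless central.
\end{para}

\begin{para}{\bf Comment.}
Theorem \ref{main} applies to all PAC fields, but we do not classify the
represented groups for all of them. Outside the cases of Fact 3, the
automorphisms constructed in Proposition \ref{real} may fail to be
elementary. Also, when $\zeta_p\notin F$, our results do not cover a prime
$p$ which is neither narrow nor wide. We do not know whether the Sylow
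$p$-subgroups of represented groups must then be abelian.
\end{para}

\end{document}
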